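\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\vd}{\mathcal{VD}}
\newcommand{\seg}[1]{\overline{#1}}

\title{An Optimal Algorithm for Implicit Additively Weighted\\ Geodesic Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simple polygon $P$ with $m$ vertices. We show that $P$ can be preprocessed in $O(m)$ time so that the implicit geodesic Voronoi diagram of any $n$ additively weighted sites in $P$ can be built deterministically in $O(n\log(n+m))$ time, and we prove a matching lower bound. The previous best bound, even for unweighted sites, was $O(n\log n+n\log^2m)$, by Brewer and Wang (SODA 2027). Our main tool is an $O(\log m)$-time algorithm for the two points where a bisector meets the boundary of $P$; Brewer and Wang had suggested that $O(\log^2m)$ might be best possible for this task. As one consequence, single-source shortest paths in unweighted geodesic disk graphs can be found in $O(m+n\log n)$ time.
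\end{abstract}

\section{Introduction}

Consider a simple polygon $P$ with $m$ vertices and a set $S$ of $n$ sites in $P$, each site $s$ carrying a weight $\omega(s)$. Write $d(p,q)$ for the length of the shortest path in $P$ between $p$ and $q$, and put $d_s(p)=d(s,p)+\omega(s)$. Assigning each point $p$ to the site that minimizes $d_s(p)$ gives the \emph{additively weighted geodesic Voronoi diagram} $\vd(S)$.

The edges of $\vd(S)$ may consist of $\Theta(n+m)$ arcs in total. However, there are only $O(n)$ edges, Voronoi vertices, and \emph{terminals} (endpoints of edges on $\partial P$). The planar graph that they form, labeled by sites, is the \emph{implicit} diagram. It suffices for nearest neighbor queries. When many diagrams are needed in one polygon, we would like to preprocess $P$ once and then build each implicit diagram in time that depends only logarithmically on $m$.

\subsection{Our results}

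Brewer and Wang~\cite{BW} build the implicit diagram in $O(n\log n+n\log^2m)$ time after $O(m)$ preprocessing. We obtain the optimal bound with the same preprocessing and query times.

\begin{theorem}\label{thm:main}
A simple polygon $P$ with $m$ vertices can be preprocessed in $O(m)$ time so that, for any set $S$ of $n$ additively weighted sites in $P$, the following can be computed deterministically in $O(n\log(n+m))$ time: the implicit $\vd(S)$, the coordinates of its vertices and terminals, and a data structure for $O(\log(n+m))$-time nearest neighbor queries.

In the algebraic computation tree model, computing the implicit diagram takes $\Omega(n\log(n+m))$ time in the worst case, even for unweighted sites and with unlimited preprocessing of $P$.
\end{theorem}

The factor $\log^2m$ in~\cite{BW} is the cost of finding the terminals of one bisector by a nested binary search, which goes back to Oh and Ahn~\cite{OA}. The remark in~\cite[Lemma~4]{BW} suggests that the nesting may be unavoidable. We show that it can be avoided.

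\begin{theorem}\label{thm:prim}
After $O(m)$-time preprocessing of $P$, the terminals of the bisector of any two weighted sites, and the points equidistant from any three weighted sites, can be computed in $O(\log m)$ time.
\end{theorem}

\subsubsection{Our approach}

We keep the sweep and the point location structure of~\cite{BW}, and replace the two expensive steps of the sweep.

\paragraph{Terminals.}
A terminal is determined by several discrete unknowns, such as its polygon edge and the vertices at which the paths to it leave certain convex chains. In constant time we can only produce a short list of statements about the unknowns, at least one of which is true. We prove that such weak information suffices for a logarithmic search. This extends the tentative prune-and-search method of Kirkpatrick and Snoeyink~\cite{KS}, which treats two or three unknowns. The statements come from a constant-time substitute for ray shooting: given a constant number of boundary arcs, we name two of them, one of which the ray hits. The preprocessing is kept linear by a multilevel decomposition in the spirit of Guibas and Hershberger~\cite{GH}.

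\paragraph{Site events.}
Locating a new site on the beach line costs $O(\log n\log m)$ time in~\cite{BW}. We attach to beach line edges constant-size witnesses that reduce each comparison to $O(1)$ time. The witnesses adapt the spokes of McAllister, Kirkpatrick, and Snoeyink~\cite{MKS} to geodesic paths.

\subsubsection{Applications}

Theorem~\ref{thm:main} can replace the main theorem of~\cite{BW} in its applications. For instance, single-source shortest paths in an unweighted geodesic disk graph now take $O(m+n\log n)$ time, including the preprocessing (Section~\ref{sec:app}).

\subsection{Other related work}

Implicit diagrams of unweighted sites were studied by Oh and Ahn~\cite{OA}, with construction time $O(n\log n\log^2m)$, and by Agarwal, Arge, and Staals~\cite{AAS}. A structure for weighted sites appeared in~\cite{BW2}. Explicit unweighted diagrams were studied by Aronov~\cite{Ar} and many others, and Oh~\cite{Oh} reached the optimal $O(m+n\log n)$ time. For the point equidistant from three sites, Oh~\cite{Oh} and Wang~\cite{Wa} obtained $O(\log m)$ time when extra information on its location is supplied.

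\paragraph{Outline.}
Sections~\ref{sec:pre} and~\ref{sec:over} give notation and recall the sweep. Section~\ref{sec:search} proves the search lemma, and Sections~\ref{sec:term} and~\ref{sec:vert} prove Theorem~\ref{thm:prim}. Site events are treated in Section~\ref{sec:site}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:time}.

\section{Preliminaries}\label{sec:pre}

We use the real RAM with square roots and the general position assumptions of~\cite[Section~3.2]{BW}. In particular, no three of the sites and polygon vertices are collinear, and no bisector contains a site or a polygon vertex.

Let $\pi(p,q)$ be the shortest path, or \emph{geodesic}, from $p$ to $q$. A locally shortest path is a geodesic, and two geodesics intersect in a connected set. The last common point of $\pi(p,q)$ and $\pi(p,r)$ is their \emph{junction}. After their shared parts are removed, the geodesics between $p,q,r$ bound a possibly degenerate \emph{geodesic triangle} $\triangle pqr$, whose \emph{apexes} are the three junctions. A side that has the triangle on its right turns only left, and vice versa. The turning angles of the sides and the angles at the apexes sum to $\pi$.

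\paragraph{The GH data structure and ray shooting.}
After $O(m)$ preprocessing, we can compute distances, junctions with their incident edges, and the first boundary point on a ray in $O(\log m)$ time~\cite{GH,He,CEG}. In the same time we obtain a search tree of height $O(\log m)$ on the vertices of a geodesic. Each step of a descent yields, in $O(1)$ time, a vertex, its incident edges, and its distance from the start (see also~\cite{Wa}). We also fix a triangulation of $P$~\cite{Ch}.

\paragraph{Bisectors.}
A nonempty bisector is a simple curve that meets $\partial P$ only in its two terminals, and a geodesic from either of its sites meets it at most once. Voronoi regions are geodesically star-shaped, and three sites have at most two equidistant points~\cite[Sections~2 and~4.1]{BW}. The triangle inequality gives the following.

\begin{observation}\label{obs}
The function $d_s-d_t$ is nondecreasing along every geodesic from $s$ and nonincreasing along every geodesic from $t$.
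\end{observation}

\section{Algorithm overview for constructing $\vd(S)$}\label{sec:over}

The sweep of~\cite{BW} makes a convex vertex $v^*$ of $P$ an extra site whose weight $\tau$ increases. With $g_\sigma(p)=d_\sigma(p)-d(v^*,p)$, the region of $v^*$ is $\{p:\min_{\sigma\in S} g_\sigma(p)\ge\tau\}$. Its boundary, traversed counterclockwise from $v^*$, is the \emph{beach line}. The edges of the beach line are \emph{arcs} (pieces of bisectors of $v^*$ and a site) and \emph{portions} of $\partial P$. They are kept in a balanced tree and a linked list.

The \emph{site event} of $s$ occurs at $\tau=g_s(s)$ and coincides with no other event. Let $s'$ be the point where the extension of $\pi(v^*,s)$ beyond $s$ meets $\partial P$. We use the following results of~\cite{BW}.

\begin{itemize}
\item[(S1)] (Sections~5, 6, and 7.1.) The sweep makes $O(n)$ updates to the beach line and $O(n)$ calls to the two primitives of Theorem~\ref{thm:prim}. At each site event it searches for the beach line edge that meets $\seg{ss'}$. All other work takes $O(n\log(n+m))$ time.
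\item[(S2)] (Lemmas~14 and~15, Section~5.2.) At the event of $s$, the segment $\seg{ss'}$ meets the beach line if and only if $s$ has a nonempty region, and then it does so in one point $z$. The part of the beach line before $z$ lies on the right of $\pi(v^*,s')$ and the rest on the left. Given an edge and its endpoints, we can test in $O(\log m)$ time whether it meets $\seg{ss'}$.
\item[(S3)] (Lemma~3.) Throughout its existence, a vertex of the beach line moves along a single edge of $\vd(S)$.
\item[(S4)] (Lemma~29.) Along the bisector of $\sigma$ and another site of $S$, the function $g_\sigma$ is first nonincreasing and then nondecreasing; either phase may be absent.
\item[(S5)] (Section~8.) From the implicit diagram and the coordinates of its vertices and terminals, a structure for $O(\log(n+m))$-time nearest neighbor queries can be built in $O(n\log m)$ time.
\end{itemize}

It therefore suffices to prove Theorem~\ref{thm:prim} and to speed up the searches in (S1).

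\section{Searching for several unknowns}\label{sec:search}

Suppose we have a constant number of unknowns. Each lies in a linearly ordered set, which is cut into \emph{gaps} by \emph{separators} stored in a binary search tree of height at most $h$. A subset of the separators, called the \emph{probes}, cuts the set into \emph{cells}. Gaps and cells are closed intervals.

\begin{lemma}\label{lem:search}
Suppose that an oracle, given any constant number of probes for each unknown, returns in $O(1)$ time at most $c$ statements of the form ``this unknown lies in this cell'', at least one of which is true. Here $c$ is a constant independent of the number of probes. Then in $O(h)$ time we can compute $O(1)$ statements of the form ``this unknown lies in this gap'', at least one of which is true.
\end{lemma}

\begin{proof}
By doubling $c$ we may take the cells to be half-open, and hence disjoint. By making copies of the unknowns we may assume that there are $k=O(1)$ unknowns $x_1,\dots,x_k$, and that the oracle names exactly one cell $C_i$ for each.

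A \emph{plan} on an index set $J$ is either the symbol $\top$ or a list $(I_i,F_i)_{i\in J}$, where $I_i$ is an interval and $F_i$ is a plan on $J\setminus\{i\}$. Its size is bounded by a function of $k$. The plan $\top$ is \emph{valid}. A list is valid if $x_i\in I_i$ for at least one $i\in J$, and $F_i$ is valid for every such $i$.

Let $C$ be an interval for index $i$ that is contained in or disjoint from each interval for $i$ occurring in a plan $F$. Define a plan on $J\setminus\{i\}$ by
\[
F|_{i,C}=\begin{cases}\top&\text{if }F=\top,\\ F_i&\text{if }C\subseteq I_i,\\ (I_j,\;F_j|_{i,C})_{j\ne i}&\text{otherwise.}\end{cases}
\]
By induction on $|J|$, if $F$ is valid and $x_i\in C$, then $F|_{i,C}$ is valid.

We maintain a valid plan $F$ on $\{1,\dots,k\}$, initially $\top$. Each of its intervals carries a tree node whose range contains it. In one round we probe the endpoints of these intervals, the separators at their nodes, and the separators at the roots. We then replace $F$ by $(C_i,F|_{i,C_i})_{i\le k}$, which is valid. To find the node of $C_i$, take the deepest among the root and the nodes of the old intervals containing $C_i$; unless it is a leaf, move to its child containing $C_i$. A round takes $O(1)$ time.

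A \emph{branch} of a plan is a sequence of intervals met in descending to a $\top$. Every new branch arises from an old one by putting some $C_i$ in front and deleting the old interval for $i$, if there is one; that interval contains $C_i$. So after $j$ rounds every branch either carries a leaf or carries nodes of total depth at least $j$. After $kh+1$ rounds every branch carries a leaf, and we output these leaves. A valid plan has a branch all of whose intervals contain their unknowns, so one output is correct.
\end{proof}

\section{Computing Voronoi terminals}\label{sec:term}

Fix sites $s,t$ and put $\delta=d_s-d_t$. Assume that $\delta(s)<0<\delta(t)$, since otherwise the bisector is empty. We compute the terminal $p^*$ at which $\delta$ changes from negative to positive in clockwise order along $\partial P$. The other terminal is found by exchanging the sites.

\subsection{The setting}

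Call $\pi(s,t)$ the \emph{base}. Along it $\delta$ is a linear function of arc length, so binary search finds its zero $o$. If $o$ lies on a polygon edge with the exterior on the left of the base, then $p^*=o$. Otherwise, extend the base edge through $o$ to $\partial P$ at each end, except at an end where the base turns left. The resulting segment $D$ cuts off a subpolygon $Q$ on its left, with convex angles at the ends of $D$. The rest of $\partial Q$ is an arc $\Gamma$ of $\partial P$, which we order clockwise. By Observation~\ref{obs}, $\delta$ is negative at the start of $\Gamma$ and positive at its end, so $p^*\in\Gamma$.

A pair $l<p^*<r$ of points of $\Gamma$, not both ends of $\Gamma$, is \emph{good} if all vertices of $\gamma=\pi(l,r)$ lie on the arc $[l,r]$. We then also call $\gamma$ good. Such a $\gamma$ turns only left, has both sites on its right, and shares no segment with the base.

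\begin{lemma}\label{lem:mono}
If $y\le x$ are points of $\Gamma$, or of a good geodesic, then $\pi(s,x)$ meets $\pi(t,y)$. On either curve $\delta$ is nondecreasing and has exactly one zero.
\end{lemma}

\begin{proof}
Extend the base at both ends to $\partial P$. This geodesic meets $Q$ only in $D$ and has $Q$ on its left. The part of $P$ on its left, minus whatever lies beyond the given curve, is geodesically convex and has $s,y,x,t$ on its boundary in this cyclic order. So the two paths meet at a point $w$, and $\delta(y)\le\delta(w)\le\delta(x)$. If $y<x$ were both zeros, one of the paths would meet the bisector twice.
\end{proof}

A site $\sigma$ \emph{faces} a good $\gamma=\pi(l,r)$ if all of $\gamma$ is a side of $\triangle\sigma lr$. Then for $x\in\gamma$ the path $\pi(\sigma,x)$ follows $\pi(\sigma,l)$ or $\pi(\sigma,r)$ to a last vertex, the \emph{pivot}, and goes straight to $x$. The \emph{ray} of $x$ is the half-line from the pivot through $x$. These rays, ordered along $\gamma$, form the \emph{front} of $\sigma$. Its separators are the rays at which the pivot changes. They extend the edges of the other two sides of the triangle, so the GH structure gives a search tree on them. By the angle sum, the line of a ray crosses $\gamma$ only once.

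\subsection{Two comparison lemmas}

Call a ray of $s$ \emph{spent} if its pivot lies on both $\pi(s,r)$ and $\pi(t,r)$; then $\delta>0$ at the pivot. Call a ray of $t$ spent if its pivot lies on both $\pi(s,l)$ and $\pi(t,l)$; then $\delta<0$ at the pivot. Once the two junctions are known, each test takes $O(1)$ time.

\begin{lemma}\label{lem:cross}
Suppose both sites face $\gamma$. If the ray of $s$ through $x$ and the ray of $t$ through $y\le x$ are not spent, then they meet no later than at $\gamma$.
\end{lemma}

\begin{proof}
The paths $\pi(s,x)$ and $\pi(t,y)$ meet. They cannot traverse a common segment in opposite directions, because by local shortness it would lie on both the base and $\pi(y,x)\subseteq\gamma$. So they have the same last common point $w$.

Suppose that the pivot $u$ of the ray of $s$ comes strictly after $w$. The triangle $\triangle wyx$ lies on the left of $\pi(w,x)$, so $\pi(s,x)$ turns right at $u$. Hence $u$ lies on $\pi(s,r)$, which also turns right at $u$. The side of $\triangle str$ on $\pi(s,r)$ turns only left, so $u$ lies on the base or on $\pi(t,r)$. In the first case $w$ is on the base too, so $u\in\pi(t,w)$, contrary to the choice of $w$. In the second case the ray is spent. Thus $w$ lies on the ray of $s$, and symmetrically on the ray of $t$.
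\end{proof}

The next lemma holds for any two sites. It will be used when $w$ is unknown, since $K$ can be computed from $c$ and the ray from $v$ through $w$ alone.

\begin{lemma}\label{lem:tangent}
Let $c$ be the directed line of the last edge of $\pi(s,x)$, with unit direction $e$, and put $\varphi(p)=d_s(x)-\langle x-p,e\rangle$. Let $w\in\pi(s,x)\setminus\pi(s,t)$ be weakly left of $c$, and let $\seg{vw}$ be the last edge of $\pi(t,w)$. Let $z=v$ if $v$ is weakly left of $c$, and $z=\seg{vw}\cap c$ otherwise. Then $K=\varphi(z)-d_t(z)$ satisfies $K\ge\delta(w)$. If $x$ is an apex of $\triangle stx$ and this triangle lies on the right of $\pi(s,x)$, then also $K\le\delta(x)$.
\end{lemma}

\begin{proof}
Since $\varphi$ is $1$-Lipschitz, $\varphi-d_t$ is nonincreasing along $\pi(t,w)$, and $\varphi(w)\ge d_s(x)-d(w,x)=d_s(w)$. This gives $K\ge\delta(w)$.

For the second claim, follow $c$ backward from $x$ until it meets $\pi(s,t)$. This chord cuts off a possibly degenerate part of the triangle that contains $w$ and lies weakly left of $c$. The path $\pi(t,w)$ first reaches the chord at a point $z'$, from the right, and then stays in that part. So either $z'=z$, or $z'$ precedes $v=z$. As $\seg{z'x}\subseteq P$,
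\[
K\le\varphi(z')-d_t(z')=d_s(x)-|z'x|-d_t(z')\le\delta(x).\qedhere
\]
\end{proof}

\subsection{A generic search}

Fix a good $\gamma$. We treat two problems together. In the first, $\Lambda=\gamma$ and the \emph{targets} are its vertices. In the second, $\gamma$ is a diagonal $\seg{LR}$, $\Lambda$ is the arc $[L,R]$, and the targets are some of its vertices. The goal is the gap between consecutive targets that contains the zero $p^\circ$ of $\delta$ on $\Lambda$.

Each site is \emph{free} or \emph{pinned}. For a pinned site, the distance to a target is available in $O(1)$ time. A free site faces $\gamma$. For a ray $a$ of its front, let $q(a)$ be the first point of $\Lambda$ that it hits. If $s$ is free, let $a^*$ be the ray along which $\pi(s,p^\circ)$ first reaches $\gamma$, and put $h_s=q(a^*)$. Define $b^*$ and $h_t$ likewise for $t$. Geodesics from one source do not cross, so
\begin{equation}\label{eq:order}
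q(a)\ge p^\circ\ \Rightarrow\ a^*\le a,\qquad\qquad q(a)\le p^\circ\ \Rightarrow\ a^*\ge a,
\end{equation}
and similarly for $t$. For each problem we will verify three properties, and their mirror images. In them, a constant number of targets are probes, which cut $\Lambda$ into cells.

\begin{itemize}
\item[(R)] For a separator $a$ of the front of a free site $\sigma$, we can find in $O(1)$ time two cells $E^-(a)\le E^+(a)$. Their union contains $q(a)$, and it contains $h_\sigma$ if $p^\circ$ lies strictly between them. The same holds for the rays with a given pivot, apart from $O(1)$ computable exceptional rays, and the answer is constant between consecutive exceptional rays.
\item[(T)] Let $s$ be pinned, and let $b$ be a ray of $t$ as in (R). In $O(1)$ time we can either certify that $q(b)<p^\circ$, or name a cell $E$ such that $p^\circ\in E$ or $p^\circ\le\max E^+(b)$.
\item[(P)] Given a gap that contains $h_s$ but not $p^\circ$, we can replace $s$ by a pinned site in $O(\log m)$ time, so that $\delta$ remains nondecreasing on $\Lambda$ with the same unique zero.
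\end{itemize}

\begin{lemma}\label{lem:generic}
Under (R), (T), and (P), the gap containing $p^\circ$ can be found in $O(\log m)$ time.
\end{lemma}

\begin{proof}
If both sites are pinned, use binary search. Otherwise apply Lemma~\ref{lem:search}. The unknowns are $p^\circ$ and the points $h_\sigma$ of the free sites, which share their probes, together with $a^*$ and $b^*$ as long as their pivots are unknown. We describe the oracle.

For a ray $a$ of $\sigma$, let $\Sigma(a)$ consist of the four statements that $p^\circ$ or $h_\sigma$ lies in $E^-(a)$ or $E^+(a)$. By (R), one of them is true if $\min E^-(a)\le p^\circ\le\max E^+(a)$.

We choose \emph{sample} rays, which cut each front into \emph{sectors}. If the pivot of $a^*$ is unknown, the samples are the probes, and ``$a^*$ lies in this sector'' is a permitted statement. If the pivot is known, we keep only its rays and take one sample between any two consecutive exceptional rays, counting the two extreme rays as exceptional. A ray passes through at most one vertex of $\Lambda$, so $q$ is continuous there from at least one side. Hence if $a^*$ lies in a sector, then $h_s$ is an end of $\Lambda$ or lies in a cell $E^\pm(a)$ of a sample $a$ bounding that sector. In both cases, \emph{naming a sector} takes a bounded number of statements. The same applies to $b^*$.

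\emph{Both sites are free.} Mark the spent samples. Next consider each pair of unspent samples $a$ of $s$ and $b$ of $t$ for which the cell $E^+(b)$ strictly precedes $E^-(a)$. Then $q(b)\le q(a)$, and the rays meet at a point $w$ no later than at $q(a)$ and $q(b)$. This is Lemma~\ref{lem:cross} if $b$ crosses $\gamma$ weakly before $a$; otherwise their segments beyond $\gamma$ have interleaved ends. Compute $\delta(w)$ from the pivots, and mark $a$ if $\delta(w)\ge0$ and $b$ otherwise. By Observation~\ref{obs} and~\eqref{eq:order}, marked samples satisfy $a^*\le a$ and $b^*\ge b$.

Let $a$ be the last unmarked sample of $s$, and $b$ the first unmarked sample of $t$. If one of them does not exist, name the first sector of $s$ or the last sector of $t$, respectively. Otherwise name the sector after $a$ and the sector before $b$, and add $\Sigma(a)$ and $\Sigma(b)$. If both sectors are wrong, then $a^*<a$ and $b^*>b$, so $q(b)<p^\circ<q(a)$. The pair was not considered above, so $E^-(a)\le E^+(b)$. Hence a statement of $\Sigma(a)\cup\Sigma(b)$ is true.

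\emph{One site, say $s$, is pinned.} Apply (T) to all samples of $t$. If all are certified, name the last sector. Otherwise let $b$ be the first uncertified sample. Name the sector before $b$, and add $\Sigma(b)$ and ``$p^\circ\in E$''. If the sector is wrong, then $p^\circ>q(b)$, so one of the added statements is true.

Lemma~\ref{lem:search} now returns $O(1)$ gaps, and we pursue each. A gap for $a^*$ or $b^*$ fixes a pivot, and we recurse. A gap for $p^\circ$ or $h_\sigma$ is tested by evaluating the original $\delta$ at its ends. If a gap for $h_\sigma$ does not contain $p^\circ$, we apply (P) and recurse. Each site has its pivot fixed at most once and is pinned at most once, so the depth is at most four. Under a false assumption the oracle may answer arbitrarily, which does not affect the running time. Some sequence of choices is entirely true, and it finds the gap.
\end{proof}

\subsection{Searching along a geodesic}

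\begin{lemma}\label{lem:geo}
The zero of $\delta$ on a good geodesic $\gamma$, and the edge containing it, can be found in $O(\log m)$ time.
\end{lemma}

\begin{proof}
Evaluate $\delta$ at the apexes of $\triangle slr$ and $\triangle tlr$ on $\gamma$, and shrink $\gamma$ to the piece containing the zero. Now each site either faces $\gamma$ or reaches all of $\gamma$ through one end. By Observation~\ref{obs}, that end is $l$ for $s$ and $r$ for $t$. Such a site is pinned.

Orientation tests give the cell of $q(a)$ exactly, so (R) holds with $E^-=E^+$; the exceptional rays pass through the probes. Property (P) is vacuous because $h_\sigma=p^\circ$. For (T), apply Lemma~\ref{lem:tangent} with $x=\max E^+(b)$ and $w=q(b)$. If $K<0$ then $q(b)<p^\circ$, and otherwise $p^\circ\le x$. So Lemma~\ref{lem:generic} finds the edge.

Now let $\gamma$ be that edge. If both sites face it and have separators, apply Lemma~\ref{lem:search} to $a^*$ and $b^*$ alone. We mark samples as before, but compare $q(a)$ with $q(b)$ directly, so one of the two named sectors is always right. Evaluating $\delta$ at the ends of the returned gaps gives a subsegment containing $p^\circ$ on which one site has a single pivot. In all other cases the whole edge has this property. The distance from that site is now explicit, so binary search finds the pivot of the other site. The zero then solves an equation of constant degree.
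\end{proof}

\subsection{Searching behind a diagonal}

\begin{lemma}\label{lem:guide}
Let $\seg{LR}$ be a diagonal and $Y$ a nonempty set of vertices on the clockwise arc $[L,R]$. Suppose they all belong to an $M$-vertex subpolygon, cut off by diagonals, that has a GH structure. In $O(|Y|\log M)$ time we can build a \emph{guide} that locates $p^*$ among $Y$ in $O(\log m)$ time, for any $s,t$ for which $(L,R)$ is good.
\end{lemma}

The proof occupies this subsection. Place $\seg{LR}$ on the $x$-axis, with $L$ on the left and the part of $P$ bounded by $\Lambda=[L,R]$ locally above it. Directions are angles in $(0,\pi)$. Here $p^\circ=p^*$, and ``pinned'' means $s=L$ or $t=R$, with a suitable weight. If $s$ does not face $\seg{LR}$, it reaches all of $\Lambda$ through $L$, and we replace it by $L$ with weight $d_s(L)$. We treat $t$ symmetrically.

\paragraph{The guide.}
For $y\in Y$, every geodesic from the other side of $\seg{LR}$ to $y$ passes through the junction of $\pi(y,L)$ and $\pi(y,R)$, so $\delta$ has the same value there as at $y$. The targets are these junctions, together with $L$ and $R$. Once $p^*$ is located among the targets, a binary search locates it in $Y$.

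For a target $y\ne L,R$, the paths $\lambda_y=\pi(L,y)$ and $\rho_y=\pi(R,y)$ bound a \emph{funnel} together with $\seg{LR}$. All their edges point upward, $\lambda_y$ turns left, and $\rho_y$ turns right. The guide stores the tree formed by all $\lambda_y$ and the tree formed by all $\rho_y$. It keeps only the roots, targets, and branching vertices, with their incident edges and their distances from the root. These are obtained from the junctions of the paths to consecutive targets. Both trees are prepared for constant-time lowest common ancestor and level ancestor queries~\cite{HT,BV}.

\paragraph{Testing a ray against a probe.}
Let $L=y_0<y_1<\dots<y_k=R$ be the probes together with the ends of $\Lambda$. In the tree formed by the paths $\lambda_{y_i}$, call $L$, the probes, and the branching vertices \emph{nodes}, and call the edges incident to nodes \emph{key edges}. Deleting the nodes and key edges leaves paths, called \emph{links}. Define the same notions for the paths $\rho_{y_i}$. The guide yields all key edges in $O(1)$ time.

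Fix a probe $y$. List the edges of $\lambda_y$ from $L$ to $y$, followed by those of $\rho_y$ from $y$ back to $R$. Their upward directions increase. For a direction $\theta$, let $u(\theta)$ be the vertex at which this sequence passes $\theta$; it is $L$ or $R$ for extreme $\theta$. The line through $u(\theta)$ with direction $\theta$ is tangent to the chain containing $u(\theta)$, and runs inside the funnel from $\seg{LR}$ to $u(\theta)$. This gives the following for a ray $a$ that crosses $\seg{LR}$ with direction $\theta$.
\begin{itemize}
\item[(F)] If $a$ passes left of $u(\theta)$, it leaves the funnel through $\lambda_y$, and $q(a)\le y$. If it passes right of $u(\theta)$, then $q(a)\ge y$. If it passes through $u(\theta)$, then $q(a)$ is a vertex of the chain containing $u(\theta)$.
\end{itemize}

Assume that the line of $a$ contains no endpoint of a key edge; this holds for separators by general position. By comparing $\theta$ with the key edges, we either find $u(\theta)$ as a node, and answer \emph{left} or \emph{right} by (F), or find a link $\kappa$ containing $u(\theta)$. Say $\kappa$ lies on $\lambda_y$; the other case is the mirror image. Let $v$ be its first vertex, let $c$ and $c'$ be the key edges entering and leaving it, and let $z$ be the intersection of their lines. Seen in direction $\theta$, the vertex $u(\theta)$ is weakly right of $v$ and weakly left of $z$. So we answer \emph{left} if $a$ passes left of $v$, and \emph{right} if it passes right of $z$. Otherwise $a$ meets $\seg{vz}$, and we say that it \emph{grazes} $\kappa$.

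\begin{lemma}\label{lem:graze}
Let $\kappa$ be a link as above, and let $q_c$ be the first point of $\Lambda$ on the extension of $c$ beyond $v$. The probes whose paths from $L$ contain $\kappa$ form a range $y_i,\dots,y_j$. The vertices of $\kappa$ lie in $[y_{i-1},y_i]$, and $q_c\in[y_j,y_{j+1}]$.

If a ray $a$ of a free site $\sigma$ grazes $\kappa$, then $q(a)$ lies in one of these two cells. If moreover $p^*\in[y_i,y_j]$, then $h_\sigma$ is a vertex of $\kappa$.
\end{lemma}

\begin{proof}
The segment $\seg{vq_c}$ cuts off a pocket bounded by $[v,q_c]$. It consists of the points whose paths from $L$ pass through $v$. As $\kappa$ contains no node, the path to a probe in the pocket contains all of $\kappa$ and $c'$. This proves the first part.

Let the lines of $c$ and $c'$ meet $\seg{LR}$ at $x_c$ and $x_{c'}$. The triangle $x_czx_{c'}$ lies in the funnel. A grazing ray crosses $\seg{LR}$ between $x_c$ and $x_{c'}$, traverses this triangle, and enters the pocket. So $q(a)\in[v,q_c]$. The vertex $u(\theta)$ is the same for $y_i$ and $y_j$, so (F) gives $q(a)\le y_i$ or $q(a)\ge y_j$.

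Move a point $x$ from $x_c$ to $x_{c'}$. The direction of the tangent from $x$ to $\kappa$ increases continuously from that of $c$ to that of $c'$. The direction of the ray of $\sigma$ through $x$ is continuous and nonincreasing, and at $a$ it lies between these two values. So for some $x$ the two directions agree, and that ray touches $\kappa$ at a vertex $h$. By general position the ray contains neither $c$ nor $c'$, so $h$ is its first point on $\Lambda$. If $p^*\in[y_i,y_j]$, then $\pi(L,p^*)$ contains $\kappa$ and $c'$. Following the ray to $h$ and then $\pi(L,p^*)$ is locally shortest, so $h_\sigma=h$.
\end{proof}

\paragraph{Property (R).}
Count the answer for $L$ as \emph{right} and that for $R$ as \emph{left}. Let $y_j$ be the last probe whose answer is not \emph{left}, and put $E^+(a)=[y_j,y_{j+1}]$. If its answer is \emph{right}, put $E^-(a)=E^+(a)$. Otherwise $a$ grazes a link whose range of probes is $y_i,\dots,y_j$ for some $i$, and we put $E^-(a)=[y_{i-1},y_i]$. Now (R) follows from Lemma~\ref{lem:graze} or its mirror image. For a fixed pivot, the exceptional rays are those parallel to a key edge, through an endpoint of a key edge, or through a point $z$. When $t$ is pinned, we use the mirror image of this rule.

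\paragraph{Property (T).}
Here $s=L$. Let $y=\max E^+(b)$; if $y=R$, there is nothing to do. The answer for $y$ is \emph{left}, so $b$ first meets $\lambda_y$ at a point $w$ no later than at $q(b)$. Some key edge of $\lambda_y$ has its head on the right of $b$: take the vertex used in the test if it lies on $\lambda_y$, and $y$ otherwise. Let $c'$ be the first such key edge, with head $x\le y$. By convexity, $w$ lies on $c'$ or on the link before $c'$, and the side of the tail of $c'$ tells us which.

If $w\in c'$, compute $\delta(w)$. If it is negative then $q(b)<p^*$, and otherwise $p^*\le x\le y$.

Otherwise $w$ lies on a link $\kappa$, for which we use the notation of Lemma~\ref{lem:graze}; note that $y_i\le y\le y_j$. To reach $w$, the ray $b$ enters the pocket at a point $w'\in\seg{vq_c}$, where we can compute $\delta$. We also compute the value $K\ge\delta(w)$ of Lemma~\ref{lem:tangent} for $x$ and $w$. If $\delta(w')<0$ or $K<0$, then $q(b)<p^*$.

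If not, we name $E=[y_j,y_{j+1}]$. Since $\delta(q_c)\ge\delta(w')\ge0$, we have $p^*\le y_{j+1}$. It remains to exclude $y<p^*\le y_j$. In that case $\delta(x)<0\le K$, so by Lemma~\ref{lem:tangent} the point $x$ is not an apex of $\triangle Ltx$. Thus $\pi(t,x)$ ends with $c'$. The path $\pi(L,p^*)$ contains $c'$ too, so $\pi(t,x)$ followed by $\pi(x,p^*)$ is locally shortest. Observation~\ref{obs} then gives $\delta(x)\ge\delta(p^*)=0$, a contradiction.

\paragraph{Property (P).}
Since $h_s\in\pi(s,p^*)$, we have $\delta(h_s)\le0$. So the right end $y$ of the given gap satisfies $h_s\le y<p^*$. For $p\le p'$ on $\Lambda$, the paths $\pi(s,p)$ and $\pi(L,p')$ meet. Therefore $f=d_s-d(L,\cdot)$ is nonincreasing on $\Lambda$. Also, $\pi(L,p^*)$ meets $\pi(s,h_s)$ and so passes through $h_s$. Hence $f(h_s)=f(y)=f(p^*)$. Replace $s$ by $L$ with weight $f(y)$. This adds to $\delta$ the function $f(y)-f$, which is nondecreasing and vanishes at $p^*$.

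\medskip
Lemma~\ref{lem:guide} now follows from Lemma~\ref{lem:generic}.

\subsection{Finding the polygon edge}

\begin{lemma}\label{lem:block}
Let $C$ be an $M$-vertex subpolygon formed by triangles of the triangulation. Suppose that some diagonals, called \emph{portals}, cut $C$ into $k$ \emph{blocks}, each incident to at most three portals. After $O(M+k\log^3M)$ preprocessing, whenever $p^*$ lies on an edge of $C$, its block can be found in $O(\log m)$ time.
\end{lemma}

\begin{proof}
The blocks and portals form a tree of degree at most three. Splitting it recursively at centroid edges arranges the portals in a hierarchy of depth $O(\log M)$. We count a portal among its own ancestors. Let $V(e)$ be the set of endpoints of the ancestors and descendants of a portal $e$. Then $\sum_e|V(e)|=O(k\log M)$.

\emph{Preprocessing.} Build a GH structure for $C$. For each $e$, consider the $O(\log M)$ pairs $(l,r)$ formed, in either order, by an endpoint of $e$ and an endpoint of an ancestor of $e$. For each $y\in V(e)$, look by binary search for an edge $\seg{LR}$ of $\pi(l,r)$ with $l\le L<y<R\le r$ in clockwise order. For each edge found, build a guide for the vertices assigned to it. This takes the stated time.

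If such a pair is good for a query, Lemma~\ref{lem:geo} finds the edge $\seg{LR}$ of $\pi(l,r)$ with $p^*\in[L,R]$. Its guide, if it has one, completes the location of $p^*$ among $V(e)$. After this \emph{step at $e$}, which takes $O(\log m)$ time, we can tell in $O(1)$ time on which side of any ancestor or descendant of $e$ the point $p^*$ lies.

\emph{Query.} Choose non-vertex points $\alpha<p^*<\alpha'$ of $\Gamma$ that enclose all vertices interior to $\Gamma$. Assign each of them to the block having the edge of $C$ on or behind which it lies. A portal is \emph{crossing} if it separates $\alpha$ from $\alpha'$. A crossing portal $e$ has exactly one endpoint $\hat e$ in $(\alpha,\alpha')$, and it joins $\hat e$ to $D$ inside $Q$. The crossing portals form a path in the tree, so one of them, $f$, is an ancestor of all the others. We find it by descending the hierarchy. Evaluate $\delta(\hat f)$ and assume that $p^*<\hat f$; otherwise use $\alpha'$ in place of $\alpha$ below, symmetrically. If no portal is crossing, skip this test.

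We claim that a step is possible at every portal $e$ that separates $\alpha$ from $p^*$. Such a portal has exactly one endpoint $l$ in $(\alpha,p^*)$. If its other endpoint $r$ lies in $(p^*,\alpha')$, then $(l,r)$ is good. Otherwise $e$ is crossing. The segments of $e$ and $f$ inside $Q$ then confine $\pi(l,\hat f)$ to a subpolygon whose reflex vertices lie on $[l,\hat f]$, so $(l,\hat f)$ is good. In both cases the pair was preprocessed for $e$.

With $O(1)$ evaluations of $\delta$, test the portals of the block of $\alpha$. If none separates $\alpha$ from $p^*$, we are done. Otherwise let $e_0$ be the one that does, and take a step at $e_0$. Let $e_1$ be the highest ancestor of $e_0$ that separates $\alpha$ from $p^*$. No higher portal separates the two blocks, so both lie in the subtree that $e_1$ splits. Take a step at $e_1$, and descend from $e_1$ to the block of $p^*$.
\end{proof}

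\begin{proof}[Proof of Theorem~\ref{thm:prim} for terminals]
A tree with $M$ nodes and degree at most three can be cut in linear time into $O(1+M/B)$ subtrees, each with at most $B$ nodes and at most three neighbors~\cite{Fr}. Apply this to the dual tree of the triangulation with $B_1=\lceil\log^3m\rceil$, and preprocess $P$ by Lemma~\ref{lem:block}. Do the same inside each block with $B_2=\lceil\log^3B_1\rceil$. Each of the two levels takes $O(m)$ time in total.

A query computes $D$ and applies Lemma~\ref{lem:block} twice, obtaining a block of at most $B_2$ triangles. It preprocesses this block on the spot, with single triangles as blocks, in $O(B_2\log^3B_2)=O(\log m)$ time. A third application gives the triangle of $p^*$, and $O(1)$ evaluations of $\delta$ give its polygon edge. The part of this edge in $\Gamma$ is a good geodesic, so Lemma~\ref{lem:geo} returns $p^*$.
\end{proof}

\section{Computing Voronoi vertices}\label{sec:vert}

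The second part of Theorem~\ref{thm:prim} now follows from~\cite[Lemma~6]{BW}, which finds the equidistant points in $O(\log m)$ time once the terminals are given. We include a direct proof, based on the fixed-point view of~\cite{KS,Wa} and on Lemma~\ref{lem:search}.

Let $X$ be equidistant from three sites. For each pair $s,t$ of them we try both halves of the bisector, so assume that $X$ lies on the half $\beta$ from $o$ to $p^*$. The geodesics from $s$ to $\beta$ follow $\pi(s,o)$ or $\pi(s,p^*)$ up to a pivot, and so define a front as before; the same holds for $t$. Give the base edge at $o$ direction $0$. As a point moves along $\beta$, the ray of $s$ turns counterclockwise from $0$ and the ray of $t$ turns clockwise from $\pi$. By the angle sum in $\triangle stp^*$, every direction of the first front is smaller than every direction of the second.

\begin{lemma}\label{lem:first}
Given a ray $a$ of $s$ and a ray $b$ of $t$, we can decide in $O(1)$ time which of them meets $\beta$ closer to $o$.
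\end{lemma}

\begin{proof}
Let $u$ and $v$ be the pivots. Call $u$ \emph{hidden} if it is off the base and strictly right of $b$, and $v$ hidden if it is off the base and strictly left of $a$.

Suppose that $a$ comes first, and let $b$ meet $\beta$ at $p$. If $u$ is off the base, it lies on $\pi(s,p)$, whose later edges have smaller directions than $b$. So $u$ is not hidden. After crossing $\beta$, the ray $a$ meets neither $\beta$ nor the base again, so it crosses $\pi(t,p)$ at a point $w$ with $\delta(w)>0$. Either $w$ lies on $b$, or $w$ precedes $v$. In the latter case $v$ is hidden, because the edges from $w$ to $v$ have larger directions than $a$.

The case where $b$ comes first is symmetric. So $a$ is first if $v$ is hidden, and $b$ is first if $u$ is hidden. Otherwise the rays cross, and the sign of $\delta$ at the crossing decides.
\end{proof}

The three pairs give six fronts, which form a cycle. Neighboring fronts belong either to one site, in which case rays \emph{correspond} if they have the same direction, or to one pair, in which case they correspond if they meet $\beta$ at the same point. Each front spans an angle less than $\pi$. Three correspondences preserve the counterclockwise order, and three reverse it.

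Apply Lemma~\ref{lem:search} to the six rays through $X$. The oracle finds by brute force one cell in each front such that neighboring cells contain corresponding rays, using Lemma~\ref{lem:first}. The true cells are such a choice. If a choice missed all six true rays, each chosen cell would lie clockwise or counterclockwise of its true ray. This side would change exactly three times around the cycle, which is impossible.

We thus obtain $O(1)$ candidates, each reducing one front to a single pivot. A ray of a neighboring front can be carried to its corresponding ray in a reduced front in $O(1)$ time; if it falls outside, we use the nearer extreme ray. This map is monotone and takes the true ray to the true ray. So we can drop the reduced front from the cycle, compare its neighbors through it, and recurse with the same oracle. After six levels all pivots are known. We compute the at most two points equidistant from the three weighted pivots, and verify them by distance queries. The total time is $O(\log m)$, which completes the proof of Theorem~\ref{thm:prim}.

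\section{Processing the site events}\label{sec:site}

Call an arc of the beach line \emph{interior} if both of its neighbors are arcs. A \emph{witness} for an edge $f$ is a constant-size record with the following property. At every site event at which $f$ still has the same neighbors, it defines a point $y\in f$ that can be compared along the beach line with the point $z$ of (S2) in $O(1)$ time, given $s$, $s'$, and $d(v^*,s)$. Boundary points are stored with their edge indices, so their order along $\partial P$ is decided in $O(1)$ time.

\begin{lemma}\label{lem:witness}
At a site event, a witness for any portion or interior arc can be computed in $O(\log m)$ time.
\end{lemma}

\begin{proof}
\emph{Portions.} A point of a portion precedes $z$ on the beach line exactly when it precedes $s'$ on $\partial P$. So we need only a point that stays in $f$. If $f$ is incident to $v^*$, take $v^*$. Otherwise let $\sigma_1,\sigma_2$ be the sites of its neighbors. They are distinct, since the paths from a single site to both ends of $f$ would separate $f$ from $v^*$. The function $d_{\sigma_1}-d_{\sigma_2}$ is negative at the start of $f$ and positive at its end. Hence $f$ always contains the unique terminal at which this function changes sign in that direction.

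\emph{Interior arcs.} Let $f$ belong to $\sigma$ and have endpoints $x_1,x_2$, and let $\sigma_1,\sigma_2$ be the sites of its neighbors. Let $U$ be the region of $\sigma$ in $\vd(\{\sigma,\sigma_1,\sigma_2\})$. Call the Voronoi vertices and terminals on $\partial U$ its \emph{corners}. Theorem~\ref{thm:prim} gives $x_1$, $x_2$, and the $O(1)$ corners.

The arc $f$ cuts $U$ in two. Let $Z$ be the part of $\partial U$ that it separates from $\sigma$, namely the part running clockwise from $x_1$ to $x_2$. By Observation~\ref{obs}, $g_\sigma\ge\tau$ on $Z$, with equality at the ends. We claim that $Z$ contains a corner. Otherwise $Z$ lies on one bisector, and (S4) gives $g_\sigma=\tau$ on all of $Z$. Then $\sigma$, $\sigma_1$, and $v^*$ have infinitely many equidistant points, which is impossible. We find a corner $X\in Z$ by comparing the cyclic order of the paths from $\sigma$ to $x_1$, $X$, and $x_2$ at their junctions.

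By (S3), while the neighbors of $f$ persist, each of $x_1,x_2$ stays in the relative interior of a fixed bisector edge of $U$. Consider a point of $\partial U$ outside these open edges. If the two edges differ, its membership in $Z$ cannot change. If they coincide, it always belongs to $Z$, because $Z$ always contains a corner. Thus $X$ stays in $Z$, and no polygon vertex of $\pi(\sigma,X)$ enters or leaves $Z$. Consequently $\pi(\sigma,X)$ always crosses $f$, at a point $y$ on one fixed edge $e$ of this path.

The polygon vertices of $\pi(\sigma,X)$ before $y$ are exactly those it shares with $\pi(\sigma,x_1)$ or $\pi(\sigma,x_2)$, since these two paths and $f$ bound a region inside $P$. So $e$ starts at the later of the two junctions; call it $u$. Put $\hat u=u$ if $u$ is a polygon vertex, and $\hat u=\sigma'$ if $u=\sigma$. The witness consists of $e$, $d_\sigma(u)$, and $\hat u$.

By (S2), we must find the side of $y$ with respect to $\xi=\pi(v^*,s')$; if $y=z$, either answer will do. The side of $\hat u$ is given by its order with $s'$ on $\partial P$. The point $u$ is on the same side, because geodesics from $v^*$ do not cross. On $\seg{uy}\setminus\{y\}$ we have $g_\sigma<\tau$, so this segment avoids $\pi(v^*,z)$. Hence $y$ is on the opposite side from $u$ exactly when $e$ crosses $\seg{ss'}$ at a point $p$ with $g_\sigma(p)<\tau$, that is, with
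\[
d_\sigma(u)+|up|<\tau+d(v^*,s)+|sp|.
\]
This is tested in $O(1)$ time.
\end{proof}

\begin{lemma}\label{lem:site}
The searches at all site events take $O(n\log(n+m))$ time in total.
\end{lemma}

\begin{proof}
At each site event, first compute witnesses for the portions and interior arcs that are new, or have a new neighbor, since the previous site event. By (S1), this costs $O(n\log m)$ overall.

Then descend the tree of the beach line. If the edge at the current node has no witness, use that of an adjacent portion. Go left if $z$ precedes the witness point, and right otherwise. After $O(\log n)$ time the descent ends between the $i$th and $(i+1)$st edges, for some $i$. Each witness used is at most one edge away from its node, so $z$, if it exists, lies on one of the edges $i-1,\dots,i+2$. We test these in $O(\log m)$ time by Theorem~\ref{thm:prim} and (S2). If all tests fail, the region of $s$ is empty.
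\end{proof}

\section{Time analysis and optimality}\label{sec:time}

\paragraph{Putting it all together.}
By (S1), Theorem~\ref{thm:prim}, and Lemma~\ref{lem:site}, the sweep takes $O(n\log(n+m))$ time. The coordinates of the $O(n)$ vertices and terminals cost $O(n\log m)$, and so does the query structure of (S5). This proves the upper bound of Theorem~\ref{thm:main}.

\paragraph{The lower bound.}
For sites on a parabola inside a large convex polygon, the diagram reveals their sorted order. This gives $\Omega(n\log n)$, which suffices when $m<n^2$.

Let $m\ge n^2$, and assume that $n=3k$. Take the rectangle $[0,10k+10]\times[-2,0]$. Replace its top side by a zigzag of very small amplitude that crosses the $x$-axis $\Theta(m/k)$ times in each interval $[10i,10i+1]$, $1\le i\le k$. Given numbers $x_i$ in these intervals, place three unweighted sites on the unit circle around each $(x_i,0)$, in fixed generic directions within $\pi/4$ of straight down.

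For a small enough amplitude every site sees all of $P$, so all distances from sites are Euclidean. The $i$th triple therefore defines a Voronoi vertex if and only if $(x_i,0)$ is interior to $P$. The set of vectors $(x_1,\dots,x_k)$ for which all triples do so has $(\Theta(m/k))^k$ connected components, and membership can be read from the implicit diagram in $O(n)$ time. By Ben-Or's theorem~\cite{BO}, deciding a subset of $\mathbb R^k$ with $N$ components takes $\Omega(\log N-k)$ steps. Since $m/k\ge\sqrt m$, this is $\Omega(n\log m)$. The polygon is fixed throughout, so preprocessing does not help. This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

The reductions in~\cite[Sections~9.1 and~9.2]{BW} use the construction of implicit diagrams as a black box. Substituting Theorem~\ref{thm:main} gives the following.

\begin{corollary}
After $O(m)$-time preprocessing of $P$:
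\begin{enumerate}
\item Additively weighted sites can be maintained under insertions, with $O(\log n\log(n+m))$ amortized time per insertion and the same time per nearest neighbor query.
\item Single-source shortest paths in the unweighted intersection graph of $n$ geodesic disks can be computed in $O(n\log(n+m))$ time.
\end{enumerate}
\end{corollary}

Since $n\log m=O(m+n\log n)$, the second bound is $O(m+n\log n)$ when the preprocessing is included.

\section{Conclusion}

Implicit additively weighted geodesic Voronoi diagrams can be built in $\Theta(n\log(n+m))$ time after linear preprocessing of the polygon. We have not improved the $O(n\log n+n\log^2m)$ bound of~\cite{BW} for implicit farthest diagrams. That algorithm also computes the geodesic center of the sites, a step to which Theorem~\ref{thm:prim} does not directly apply.

\end{document}
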